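\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ener}{\mathcal{E}}
\newcommand{\mass}{\mathbf{M}^{H}}
\newcommand{\Mspace}{\mathscr{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hyp}[1]{\textnormal{(H$_{#1}$)}}
\newcommand{\hypT}{\textnormal{(T)}}

\begin{document}

\title[A covering proof of mass concentration]{A covering proof of mass concentration in rescaled integral functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

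\begin{abstract}
We give a short proof of the theorem of Monteil and Pegon on the $\Gamma$-convergence of rescaled first order integral functionals to a concave $H$-mass. The lower bound follows from one linear inequality between energy and mass, obtained from Vitali's covering lemma with no loss in the constant. No profile decomposition is needed, and atoms and diffuse mass are treated together. We also show by counterexamples that the upper bound, as originally stated, needs two corrections: the limit Lagrangian has to be assumed continuous in space, and sign-changing measures require an extra condition, which every locally bounded Lagrangian satisfies. Neither correction affects the original applications.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent
\begin{tabular}{@{}p{0.21\textwidth}p{0.74\textwidth}@{}}
$B_r(x)$, $B_r$ & open balls of radius $r$ about $x$ and about $0$;\\
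$A_s$ & open $s$-neighbourhood of a set $A\subseteq\R^N$;\\
$|A|$, $\fint_A$ & Lebesgue measure of $A$, average over $A$;\\
$\wedge$, $\vee$ & minimum, maximum;\\
$u_\pm$, $\mu_\pm$ & positive and negative parts of a function or a measure;\\
$\Mspace$, $\Mspace_+$ & finite signed, resp.\ positive, Borel measures on $\R^N$; an integrable function is identified with the measure of which it is the density;\\
weak, narrow & convergence of measures tested against $\mathscr C_0(\R^N)$, resp.\ $\mathscr C_b(\R^N)$;\\
profile & a function $v\in W^{1,1}_\loc\cap L^1(\R^N)$; its mass is $\int_{\R^N}v$.
\end{tabular}

\section{Introduction}

\subsection{Setting}

Let $N\geq1$. A Borel Lagrangian $f:\R^N\times\R\times\R^N\to[0,+\infty]$ determines, at each point $x$, an energy on profiles and a minimal cost for each mass $m\in\R$:
\[
\ener^x(v)\coloneqq\int_{\R^N}f(x,v(y),\nabla v(y))\dd y,\qquad
H(x,m)\coloneqq\inf\Bigl\{\ener^x(v):\int_{\R^N}v=m\Bigr\}.
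\]
Put $H'(x,0^\pm)\coloneqq\lim_{m\to0^\pm}H(x,m)/|m|$. The $H$-mass of a measure $\mu\in\Mspace$ with non-atomic part $\mu^d$ is
\begin{equation}\label{eq:Hmass}
\mass(\mu)\coloneqq\sum_{x\in\R^N}H(x,\mu(\{x\}))+\int H'(x,0^+)\dd\mu^d_+(x)+\int H'(x,0^-)\dd\mu^d_-(x).
\end{equation}
Under the assumptions below this makes sense, by Lemma~\ref{lem:concave} and Remark~\ref{rem:borel}. Given Lagrangians $f_\eps$ tending to $f$, set
\[
\ener_\eps(u)\coloneqq\int_{\R^N}f_\eps(x,\eps^Nu(x),\eps^{N+1}\nabla u(x))\,\eps^{-N}\dd x
\]
for $u\in W^{1,1}_\loc\cap L^1(\R^N)$, and $\ener_\eps\coloneqq+\infty$ on the rest of $\Mspace$.

The main theorem of Monteil and Pegon \cite[Theorem~1.2]{MP} identifies $\mass$ as the sequential $\Gamma$-limit of $\ener_\eps$. It provides a common framework for Cahn--Hilliard droplets \cite{BDS} and for the cross-sections of phase-field models of branched transport \cite{OS,Wirth}. What makes it delicate is that $f_\eps$ obeys no growth condition from above and may be infinite, so that cut-off functions cannot be used to localize the energy. Our purpose is to show that a covering argument does this localization very cheaply.

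\subsection{Assumptions and main result}

We keep the numbering of the hypotheses in \cite{MP}. The first five concern a single Lagrangian, and will be applied to $f$ or to $f_\eps$:
\begin{enumerate}[leftmargin=3em]
\item[\hyp1] $f$ is lower semicontinuous;
\item[\hyp2] $f(x,u,\xi)$ is convex in $\xi$;
\item[\hyp3] $f(\cdot,0,0)\equiv0$;
\item[\hyp4] $f(x,u,\xi)$ is continuous in $x$;
\item[\hyp5] $f(x,u,\xi)\geq\alpha|\xi|^p-\beta|u|$ everywhere, for some $\alpha,\beta>0$ and $p\in(1,+\infty)$.
\end{enumerate}
The remaining ones involve the lower slopes
\[
f'_-(x_0,0^\pm,0)\coloneqq\liminf_{(x,u,\xi)\to(x_0,0^\pm,0)}\frac{f(x,u,\xi)}{|u|},
\]
the dependence on $x$, and the mode of convergence:
\begin{enumerate}[leftmargin=3em]
\item[\hyp6] $H'(x,0^\pm)\leq f'_-(x,0^\pm,0)$ for all $x$;
\item[\hyp7] $f(y,u,\xi)\leq C(f(x,u,\xi)+|u|)$ for some $C<+\infty$ and all $x,y,u,\xi$;
\item[\hyp8] $f_\eps\uparrow f$ and $(f_\eps)'_-(\cdot,0^\pm,0)\uparrow f'_-(\cdot,0^\pm,0)$ pointwise as $\eps\downarrow0$.
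\end{enumerate}
In \cite{MP}, \hyp5 and \hyp7 are written with $u$ in place of $|u|$. Our versions are weaker, and they make the whole list invariant under the reflection $(u,\xi)\mapsto(-u,-\xi)$. Every statement about positive masses therefore has a counterpart for negative ones.

To approximate measures that change sign, and only for this, we use a truncation property. It holds whenever each $f(x,\cdot,\cdot)$ is locally bounded (Proposition~\ref{prop:truncation}).
\begin{enumerate}[leftmargin=3em]
\item[\hypT] If $m\neq0$ and $H(x,m)<+\infty$, there are compactly supported profiles $w_j$ with the sign of $m$ such that $\int w_j\to m$ and $\limsup_j\ener^x(w_j)\leq H(x,m)$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that \hyp8 holds, that each $f_\eps$ satisfies \hyp1--\hyp3 and \hyp5, and that $f$ satisfies \hyp6.
\begin{enumerate}[\upshape(i)]
\item If $\eps_n\to0$ and $\mu_n\to\mu$ weakly in $\Mspace$, then $\liminf_n\ener_{\eps_n}(\mu_n)\geq\mass(\mu)$.
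\end{enumerate}
Suppose in addition that $f$ satisfies \hyp4 and \hyp7.
\begin{enumerate}[\upshape(i),start=2]
\item Let $\mu\in\Mspace$. If $\mu$ has constant sign, or if \hypT{} holds, there are measures $\mu_\eps$ converging narrowly to $\mu$ with $\limsup_{\eps\to0}\ener_\eps(\mu_\eps)\leq\mass(\mu)$.
\item For both weak and narrow convergence, $\ener_\eps$ $\Gamma$-converges to $\mass$ on $\Mspace_+$. It does so on all of $\Mspace$ if \hypT{} holds, or if $f(x,u,\xi)=+\infty$ whenever $u<0$.
\end{enumerate}
\end{theorem}

\subsection{Remarks and related work}

\subsubsection*{Comparison with the original statement.}
In \cite[Theorem~1.2]{MP}, $\Gamma$-convergence on all of $\Mspace$ is asserted under \hyp1--\hyp5 for $f_\eps$, \hyp6--\hyp7 for $f$, and \hyp8. Part~(i) gives the lower bound under fewer hypotheses. For the upper bound we depart from that statement in two places, and in each of them it is false as printed.

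First, we assume \hypT{} when $\mu$ changes sign. The construction in \cite{MP} takes the maximum of several rescaled profiles, which is appropriate only for non-negative ones. In Section~\ref{sec:sign} we give a Lagrangian satisfying \hyp1--\hyp8 for which no function of finite energy changes sign.

Second, we impose \hyp4 on $f$ rather than on $f_\eps$. This is how the proof in \cite{MP} uses it, and Section~\ref{sec:continuity} shows that continuity of the $f_\eps$ alone is not enough.

The applications in \cite{MP} concern positive measures and limit Lagrangians continuous in $x$, so these two points do not affect them.

\subsubsection*{The earlier proof.}
The only previous proof we know of is that of \cite{MP}. Its lower bound starts from a profile decomposition for measures, in the spirit of \cite{Lions,Maris}, which produces countably many bubbles and a vanishing remainder. The remainder lives on perforated domains. It is estimated by means of an extension operator for boundaries of positive reach, a uniformly local Gagliardo--Nirenberg inequality, and the convergence of the joint distribution of $(x,u,\nabla u)$. Atoms and diffuse mass are then analysed by blow-up. The upper bound goes through a relaxation theorem for $H$-masses based on \cite{BB}. None of these tools is used here.

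\subsubsection*{The covering argument.}
If $\lambda<H(x_0,m)/m$, concavity gives $H(x_0,t)>\lambda t$ for all $t\in(0,m]$. So there is no need to know how a mass at most $m$ splits, since every piece should cost at least $\lambda$ per unit of mass. Where the rescaled function $v$ is small, this is true pointwise. Around almost every other point we find a radius $r$ for which
\[
\text{energy in the ball of radius }r\ \geq\ \lambda\times\text{mass in the ball of radius }5r.
\]
The factor $5$ costs nothing: if all radii failed, then in the limit both balls would exhaust $\R^N$, and we would obtain a profile cheaper than $H$ allows. Vitali's lemma adds up these inequalities with the same constant $\lambda$.

\subsubsection*{Borrowed ideas.}
The concavity of $H$ with its proof (Lemma~\ref{lem:concave}), the reduction of the lower bound to non-negative functions, and the gluing of profiles by a maximum are due to \cite{MP}. We include the proofs. Lemma~\ref{lem:atomic} is a shortened form of their discretization. Bounding the density of a limit energy measure is a standard device \cite{FM}, also used in \cite{MP}. Summing local energy bounds over a covering adapted to the function is familiar from Lieb--Thirring inequalities, where it loses a constant (see \cite{Nam} and its references). Obtaining one non-zero weak limit from a well-placed ball goes back to Lieb \cite{Lieb}. Our contribution is Lemma~\ref{lem:ball} and the proof built on it, together with Section~\ref{sec:examples}.

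\subsubsection*{Standard tools.}
Besides basic measure theory and the Poincar\'e and Rellich theorems on a ball, the proof uses the following facts.
\begin{enumerate}[(F1),leftmargin=3em]
\item If $v,w\in W^{1,1}_\loc$, then $v\wedge w$ and $v\vee w$ belong to $W^{1,1}_\loc$, and $\nabla v=\nabla w$ a.e.\ on $\{v=w\}$.
\item A real-valued midpoint concave function on an open interval is concave if it is bounded below \cite[Section~72]{RV}.
\item (Vitali; \cite[Theorem~1.2]{Heinonen}.) Any family of balls in $\R^N$ with bounded radii has a countable disjoint subfamily $(B_{r_i}(z_i))_i$ such that the balls $B_{5r_i}(z_i)$ cover the union of the family.
\item (\cite{Ioffe}, \cite[Theorem~5.8]{AFP}.) Let $g:\R^d\times\R^N\to[0,+\infty]$ be lower semicontinuous, and convex in its second variable. If $B$ is a ball, $w_k\to w$ in $L^1(B;\R^d)$ and $\xi_k\rightharpoonup\xi$ weakly in $L^1(B;\R^N)$, then $\int_Bg(w,\xi)\leq\liminf_k\int_Bg(w_k,\xi_k)$.
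\end{enumerate}
The last one is the usual semicontinuity theorem of the direct method. It is needed in \cite{MP} as well.

\subsection{Structure of the paper}
Section~\ref{sec:cost} collects what we need about $H$ and $\mass$. Section~\ref{sec:covering} contains the covering argument, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:gamma}. Section~\ref{sec:examples}, which the proof does not use, contains the two counterexamples and the criterion for \hypT. The hypotheses of Theorem~\ref{thm:main}(i) are in force throughout. By \hyp8, the limit $f$ then satisfies \hyp1--\hyp3 and \hyp5 too.

\section{The minimal cost and the \texorpdfstring{$H$}{H}-mass}\label{sec:cost}

\subsection{The cost per unit of mass}

We set
\[
\theta(x,m)\coloneqq H(x,m)/m\quad\text{for }m>0,\qquad\theta(x,0)\coloneqq H'(x,0^+).
\]

\begin{lemma}[Monteil--Pegon]\label{lem:concave}
Fix $x\in\R^N$. For $m>0$, the infimum defining $H(x,m)$ may be restricted to non-negative profiles. On $[0,+\infty)$, the function $H(x,\cdot)$ is non-decreasing with $H(x,0)=0$, and $\theta(x,\cdot)$ is non-increasing and continuous with values in $[0,+\infty]$.
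\end{lemma}

\begin{proof}
Let $G(m)$ be the infimum over non-negative profiles of mass $m>0$. Take such a profile $v$ and its translates $v^t\coloneqq v(\cdot+te_1)$, $t\geq0$. By (F1),
\[
\ener^x(v\wedge v^t)+\ener^x(v\vee v^t)=2\ener^x(v),\qquad\int v\wedge v^t+\int v\vee v^t=2m.
\]
The mass of $v\wedge v^t$ is continuous in $t$, equals $m$ at $t=0$, and is at most $2\int_{\R^N\setminus B_{t/2}}v$. Hence it takes every value $s\in(0,m]$, and
\[
G(s)+G(2m-s)\leq2G(m)\qquad\text{for }0<s\leq m.
\]
If $G$ is finite at some $m$, it is thus finite on $(0,2m)$, hence on $(0,+\infty)$, and it is concave by (F2). Being also non-negative, $G$ is non-decreasing, and $G(m)/m$ is continuous and non-increasing. These last properties are trivial if $G\equiv+\infty$.

For any profile $v$ of mass $m>0$, \hyp3 gives $\ener^x(v)\geq\ener^x(v_+)\geq G(\int v_+)\geq G(m)$. So $H(x,\cdot)=G$ on $(0,+\infty)$. Finally, $H(x,0)=0$ by \hyp3, and $\theta(x,\cdot)$ is continuous at $0$ by definition.
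\end{proof}

\subsection{The \texorpdfstring{$H$}{H}-mass as a single integral}

From \eqref{eq:Hmass} and Lemma~\ref{lem:concave} we read off
\begin{equation}\label{eq:monotone}
\mass(\mu)=\mass(\mu_+)+\mass(-\mu_-),\qquad\mass(\pm\mu)\leq\mass(\pm\nu)\ \text{ if }0\leq\mu\leq\nu.
\end{equation}
For $\mu\in\Mspace_+$, the atomic and diffuse terms combine into
\begin{equation}\label{eq:density}
\mass(\mu)=\int h_\mu\dd\mu,\qquad\text{where }h_\mu(x)\coloneqq\theta(x,\mu(\{x\})).
\end{equation}

\begin{lemma}\label{lem:atomic}
Let $\mu\in\Mspace_+$ be concentrated on a Borel set $P$, with $\mass(\mu)<+\infty$. Then $\mu$ is the narrow limit of measures $\mu_j\in\Mspace_+$, each carried by a finite subset of $P$, such that $\mass(\mu_j)\leq\mass(\mu)$.
\end{lemma}

\begin{proof}
Split $P\cap B_j$ into finitely many Borel sets $Q$ of diameter at most $1/j$, and discard those with $\mu(Q)=0$. In each remaining $Q$, pick a point $x_Q$ at which $h_\mu$ does not exceed its $\mu$-average over $Q$. Since $\mu(Q)\geq\mu(\{x_Q\})$,
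\[
H(x_Q,\mu(Q))=\mu(Q)\,\theta(x_Q,\mu(Q))\leq\mu(Q)\,h_\mu(x_Q)\leq\int_Qh_\mu\dd\mu.
\]
So the measures $\mu_j\coloneqq\sum_Q\mu(Q)\delta_{x_Q}$, which converge narrowly to $\mu$, have the required properties.
\end{proof}

\section{Lower bound for the energy by covering}\label{sec:covering}

In this section we fix $x_0\in\R^N$, $m>0$ and $0<\lambda<\theta(x_0,m)$.

\subsection{Small values}

\begin{lemma}\label{lem:small}
There is $\eta>0$ such that $f_\eps(x,u,\xi)\geq\lambda u$ whenever $\eps\leq\eta$, $x\in B_\eta(x_0)$, $0\leq u\leq\eta$ and $\xi\in\R^N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:concave} and \hyp6, $\lambda<\theta(x_0,0)\leq f'_-(x_0,0^+,0)$. By \hyp8, there is $\eps_0$ with $\lambda<(f_{\eps_0})'_-(x_0,0^+,0)$. Hence, for some $\delta>0$, we have $f_{\eps_0}(x,u,\xi)\geq\lambda u$ when $x\in B_\delta(x_0)$, $0\leq u\leq\delta$ and $|\xi|\leq\delta$. When $|\xi|>\delta$, the same inequality follows from \hyp5 for $f_{\eps_0}$, provided $0\leq u\leq\alpha\delta^p/(\lambda+\beta)$. As $f_\eps\geq f_{\eps_0}$ for $\eps\leq\eps_0$, we may take $\eta\coloneqq\min\{\eps_0,\delta,\alpha\delta^p/(\lambda+\beta)\}$.
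\end{proof}

We fix this $\eta$, and from now on $\alpha,\beta,p$ denote the constants in \hyp5 for $f_\eta$. By monotonicity, they are valid for every $f_\eps$ with $\eps\leq\eta$.

\subsection{A good ball around each large value}

\begin{lemma}\label{lem:ball}
There is an integer $k\geq1/\eta$ with the following property. Let $X:B_{5k}\to B_{1/k}(x_0)$ be a Borel map, and let $v\in W^{1,1}(B_{5k})$ satisfy
\[
v\geq0,\qquad\int_{B_{5k}}v\leq m,\qquad\lim_{r\to0}\fint_{B_r}v\in(\eta,+\infty).
\]
Then there is $r\in(0,k]$ such that
\[
\int_{B_r}f_{1/k}(X,v,\nabla v)\geq\lambda\int_{B_{5r}}v.
\]
\end{lemma}

\begin{proof}
If not, then for every integer $k\geq1/\eta$ there are $X_k,v_k$ as in the statement with
\begin{equation}\label{eq:bad}
\int_{B_r}f_{1/k}(X_k,v_k,\nabla v_k)<\lambda\int_{B_{5r}}v_k\qquad\text{for all }r\in(0,k].
\end{equation}
By \hyp5, this implies
\begin{equation}\label{eq:gradient}
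\int_{B_r}|\nabla v_k|^p\leq\frac{\lambda+\beta}{\alpha}\int_{B_{5r}}v_k\qquad\text{for all }r\in(0,k].
\end{equation}

\smallskip
\noindent\emph{Step 1: the large radii force $v_k\to0$.}
By \eqref{eq:gradient}, the mass bound and Poincar\'e's inequality, $(v_k)_{k\geq r}$ is bounded in $W^{1,p}(B_r)$ for each $r$. Along a subsequence, $v_k\to v$ in $L^1$ and $\nabla v_k\rightharpoonup\nabla v$ in $L^p$ on every ball, where $v$ is a non-negative profile of some mass $t\in[0,m]$. Also $X_k\to x_0$ uniformly. Fix $\eps,r>0$. Since $f_\eps\leq f_{1/k}$ for large $k$, (F4) and \eqref{eq:bad} give
\[
\int_{B_r}f_\eps(x_0,v,\nabla v)\leq\liminf_k\int_{B_r}f_\eps(X_k,v_k,\nabla v_k)\leq\lambda\int_{B_{5r}}v\leq\lambda t.
\]
Let $r\to\infty$ and $\eps\to0$. By monotone convergence, $H(x_0,t)\leq\ener^{x_0}(v)\leq\lambda t$. But $\theta(x_0,t)\geq\theta(x_0,m)>\lambda$, so $t=0$. In particular, $\int_{B_5}v_k\to0$ along the subsequence.

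\smallskip
\noindent\emph{Step 2: the small radii prevent it.}
Set $a_k(r)\coloneqq\fint_{B_r}v_k$ and $S_k\coloneqq\sup_{0<r\leq5}a_k(r)$. The assumption on $\lim_{r\to0}a_k(r)$ gives $\eta<S_k<+\infty$. For $0<s\leq1$, Jensen's inequality and \eqref{eq:gradient} yield
\[
\fint_{B_s}|\nabla v_k|\leq\Bigl(5^N\,\frac{\lambda+\beta}{\alpha}\,S_k\Bigr)^{1/p}\leq LS_k,
\]
where $L\geq1$ can be chosen independent of $k$ because $S_k>\eta$. Let $\rho\coloneqq1/(2L)$. For $0<r\leq\rho$,
\[
a_k(r)\leq a_k(\rho)+\int_r^\rho\Bigl(\fint_{B_s}|\nabla v_k|\Bigr)\dd s\leq a_k(\rho)+\frac{S_k}{2}.
\]
(For a smooth function, the first inequality comes from differentiating $s\mapsto\fint_{B_1}v_k(sy)\dd y$. It extends to $W^{1,1}$ by density.) For $\rho\leq r\leq5$ we simply have $a_k(r)\leq|B_\rho|^{-1}\int_{B_5}v_k$. Together, these bounds give $S_k\leq|B_\rho|^{-1}\int_{B_5}v_k+S_k/2$. Hence $\int_{B_5}v_k\geq\eta|B_\rho|/2$ for every $k$, contradicting Step~1.
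\end{proof}

\subsection{Summation over a Vitali covering}

\begin{proposition}\label{prop:linear}
Let $k$ be given by Lemma~\ref{lem:ball}. Let $A\subseteq\R^N$ be a Borel set, $X:A_{5k}\to B_{1/k}(x_0)$ a Borel map, and $v$ a non-negative profile with $\int_{A_{5k}}v\leq m$. Then
\[
\lambda\int_Av\leq\int_{A_{5k}}f_{1/k}(X,v,\nabla v).
\]
\end{proposition}

\begin{proof}
Write $F\coloneqq f_{1/k}(X,v,\nabla v)$. After a translation, Lemma~\ref{lem:ball} assigns to each Lebesgue point $z\in A$ of $v$ with $\eta<v(z)<+\infty$ a radius $r\leq k$ such that $\lambda\int_{B_{5r}(z)}v\leq\int_{B_r(z)}F$. By (F3), we can select disjoint balls $B_{r_i}(z_i)$ among these so that $U\coloneqq\bigcup_iB_{5r_i}(z_i)$ contains all such points $z$. Almost everywhere on $A\setminus U$ we have $v\leq\eta$, hence $\lambda v\leq F$ by Lemma~\ref{lem:small}. The balls $B_{r_i}(z_i)$ and the set $A\setminus U$ are pairwise disjoint subsets of $A_{5k}$, so
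\[
\lambda\int_Av\leq\sum_i\lambda\int_{B_{5r_i}(z_i)}v+\lambda\int_{A\setminus U}v
\leq\sum_i\int_{B_{r_i}(z_i)}F+\int_{A\setminus U}F\leq\int_{A_{5k}}F.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:borel}
With $A=\R^N$ and $X\equiv x$, the proposition gives $\theta(x,m)\geq\lambda$ for all $x\in B_{1/k}(x_0)$. So $\theta(\cdot,m)$ is lower semicontinuous for $m>0$, and so is $\theta(\cdot,0)=\sup_{m>0}\theta(\cdot,m)$. The integrands in \eqref{eq:Hmass} and \eqref{eq:density}, which played no role in this section, are therefore Borel.
\end{remark}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the rescaled energies}\label{sec:gamma}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We may assume that $\ener_{\eps_n}(\mu_n)$ is bounded and convergent. Then $\mu_n$ has a density $u_n\in W^{1,1}_\loc\cap L^1(\R^N)$, and $(u_n)$ is bounded in $L^1$ by the uniform boundedness principle. In the first two steps we suppose that $u_n\geq0$. Along a subsequence, the energy measures
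\[
e_n\coloneqq f_{\eps_n}(x,\eps_n^Nu_n,\eps_n^{N+1}\nabla u_n)\,\eps_n^{-N}\dd x
\]
converge weakly to some $e\in\Mspace_+$.

\smallskip
\noindent\emph{Step 1: if $0<\lambda<h_\mu(x_0)$, then $e\geq\lambda\mu$ on a ball centred at $x_0$.}
By continuity of $\theta(x_0,\cdot)$, there is $m>\mu(\{x_0\})$ with $\lambda<\theta(x_0,m)$. Let $k$ be the corresponding integer from Section~\ref{sec:covering}. Choose a ball $B=B_R(x_0)$ with $R\leq1/k$ and $\mu(\overline B)<m$. Let $K\subseteq B$ be compact, and let $s>0$ be so small that $K_{2s}\subseteq B$.

For large $n$ we have $\int_Bu_n\leq m$, $\eps_n\leq1/k$ and $5k\eps_n\leq s$. We apply Proposition~\ref{prop:linear} with
\[
A=\eps_n^{-1}K_s,\qquad X(y)=\eps_ny,\qquad v(y)=\eps_n^Nu_n(\eps_ny).
\]
Since $A_{5k}\subseteq\eps_n^{-1}K_{2s}$ and $f_{1/k}\leq f_{\eps_n}$, a change of variables gives $\lambda\mu_n(K_s)\leq e_n(K_{2s})$. Hence
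\[
\lambda\mu(K)\leq\lambda\liminf_n\mu_n(K_s)\leq\limsup_ne_n(\overline{K_{2s}})\leq e(\overline{K_{2s}}).
\]
Letting $s\to0$ gives $\lambda\mu(K)\leq e(K)$, and the claim follows by inner regularity.

\smallskip
\noindent\emph{Step 2: integration.}
Let $g$ be the density with respect to $\mu$ of the absolutely continuous part of $e$. For each $\lambda>0$, countably many of the balls from Step~1 cover $\{h_\mu>\lambda\}$, so $g\geq\lambda$ holds $\mu$-a.e.\ on this set. Letting $\lambda$ range over the positive rationals, we get $g\geq h_\mu$ $\mu$-a.e. By \eqref{eq:density},
\[
\mass(\mu)\leq\int g\dd\mu\leq e(\R^N)\leq\lim_n\ener_{\eps_n}(u_n).
\]

\smallskip
\noindent\emph{Step 3: signed functions.}
Along a subsequence, $(u_n)_\pm$ converges weakly to some $\nu^\pm\in\Mspace_+$. Then $\mu=\nu^+-\nu^-$, so $\mu_\pm\leq\nu^\pm$. By (F1) and \hyp3,
\[
\ener_{\eps_n}(u_n)=\ener_{\eps_n}((u_n)_+)+\ener_{\eps_n}(-(u_n)_-).
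\]
The non-negative case, its reflection, and \eqref{eq:monotone} give
\[
\lim_n\ener_{\eps_n}(u_n)\geq\mass(\nu^+)+\mass(-\nu^-)\geq\mass(\mu).\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
If $\mu=0$ or $\mass(\mu)=+\infty$, take $\mu_\eps=\mu$. Otherwise, by reflection, we may assume either that $\mu\geq0$ (first case) or that \hypT{} holds (second case). Let $d$ be a metric inducing narrow convergence on $\Mspace_+$, and set
\[
D(\nu,\mu)\coloneqq d(\nu_+,\mu_+)+d(\nu_-,\mu_-).
\]
Convergence for $D$ implies narrow convergence. By a diagonal argument, it is enough to find, for each $\delta>0$, a family $(u_\eps)$ with
\begin{equation}\label{eq:goal}
\limsup_{\eps\to0}D(u_\eps,\mu)\leq\delta,\qquad\limsup_{\eps\to0}\ener_\eps(u_\eps)\leq\mass(\mu)+\delta.
\end{equation}

Apply Lemma~\ref{lem:atomic} to $\mu_+$, and its reflection to $-\mu_-$, using the two sets of a Hahn decomposition. At each of the resulting atoms choose a nearly optimal profile, by Lemma~\ref{lem:concave} in the first case and by \hypT{} in the second. We obtain finitely many distinct points $x_i$ and profiles $v_i$, each of constant sign, such that
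\[
\sum_i\ener^{x_i}(v_i)\leq\mass(\mu)+\delta,\qquad D(\nu,\mu)\leq\delta,\qquad\text{where }\nu\coloneqq\sum_i\Bigl(\int v_i\Bigr)\delta_{x_i}.
\]
Let $u^i_\eps(x)\coloneqq\eps^{-N}v_i((x-x_i)/\eps)$. In the first case all the $v_i$ are non-negative, and we put $u_\eps\coloneqq\max_iu^i_\eps$. In the second case the $u^i_\eps$ have disjoint supports for small $\eps$, and we put $u_\eps\coloneqq\sum_iu^i_\eps$.

Fix disjoint balls $V_i$ centred at the $x_i$. In both cases
\[
\Bigl\|u_\eps-\sum_iu^i_\eps\mathbf 1_{V_i}\Bigr\|_{L^1}\leq\sum_i\int_{\R^N\setminus V_i}|u^i_\eps|\longrightarrow0,
\]
so $D(u_\eps,\nu)\to0$. For small $\eps$, the pair $(u_\eps,\nabla u_\eps)$ agrees at almost every point with one of the pairs $(u^i_\eps,\nabla u^i_\eps)$. Since $0\leq f_\eps\leq f$,
\[
\ener_\eps(u_\eps)\leq\sum_i\int_{\R^N}f(x_i+\eps y,v_i(y),\nabla v_i(y))\dd y\longrightarrow\sum_i\ener^{x_i}(v_i).
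\]
Here the integrands converge pointwise by \hyp4 and are dominated thanks to \hyp7. This proves \eqref{eq:goal}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Narrow convergence implies weak convergence. So (i) and (ii) give $\Gamma$-convergence for both notions on $\Mspace_+$, and on $\Mspace$ under \hypT. If $f=+\infty$ for $u<0$, then $H(x,m)=+\infty$ for $m<0$. In that case $\mass(\mu)=+\infty$ for every $\mu\notin\Mspace_+$, and the upper bound at such a measure is trivial.
\end{proof}

\section{Counterexamples and a truncation criterion}\label{sec:examples}

Both examples below satisfy all the hypotheses of \cite[Theorem~1.2]{MP}, including \hyp5 and \hyp7 with $u$ in place of $|u|$.

\subsection{A Lagrangian that forbids changes of sign}\label{sec:sign}

In any dimension, let
\[
f_\eps(x,u,\xi)=f(x,u,\xi)\coloneqq
\begin{cases}
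|\xi|^2+2|u|&\text{if }|\xi|\leq|u|,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Hypotheses \hyp1--\hyp4 and \hyp8 are clear, \hyp5 holds with $p=2$ and $\alpha=\beta=1$, and \hyp7 holds with $C=2$. Obviously $H(x,m)\geq2|m|$. For $0<t\leq1$, let $v_t(y)\coloneqq c_te^{-t|y|}$ have mass $m$, so that $c_t=O(t^N)$. Then $|\nabla v_t|=t|v_t|$ and $\int|\nabla v_t|^2\leq t^2|c_tm|\to0$ as $t\to0$. Hence $H(x,m)=2|m|$. As $f'_-(x,0^\pm,0)=2$, \hyp6 holds as well, and $\mass(\mu)=2|\mu|(\R^N)$.

If $\ener_\eps(u)<+\infty$, then $\eps|\nabla u|\leq|u|$ a.e. For every $\delta>0$, the function $\log(u_++\delta)$ is therefore $\eps^{-1}$-Lipschitz. Letting $\delta\to0$, we find that $u_+(x)\leq e^{|x-y|/\eps}u_+(y)$ for all $x,y$. So $u$ has constant sign, and so does any weak limit of functions of finite energy. For $a\neq b$, the $\Gamma$-limit at $\delta_a-\delta_b$ is thus $+\infty$, whereas $\mass(\delta_a-\delta_b)=4$.

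Some additional hypothesis is therefore needed for sign-changing measures. We do not claim that \hypT{} is the weakest possible one.

\subsection{A discontinuous limit Lagrangian}\label{sec:continuity}

Let $N=1$ and
\[
f_\eps(x,u,\xi)\coloneqq a_\eps(x)(\xi^2+2|u|),\qquad a_\eps(x)\coloneqq1+\min\{1,|x|/\eps^2\}.
\]
Each $f_\eps$ satisfies \hyp1--\hyp5, and $a_\eps\uparrow a$, where $a(0)=1$ and $a=2$ elsewhere. The lower slopes of $f_\eps$ and $f$ are $2a_\eps$ and $2a$, and the profiles $v_t$ above show that $H(x,m)=2a(x)|m|$. So \hyp6--\hyp8 hold, with $C=4$, and $\mass(\delta_0)=2$.

Let $u_n\to\delta_0$ weakly, with $\eps_n\to0$ and $\ener_{\eps_n}(u_n)$ bounded. The functions $w_n(y)\coloneqq\eps_nu_n(\eps_ny)$ are uniformly bounded, because $\|w_n\|_{L^\infty}\leq\|w_n\|_{L^1}+\|w_n'\|_{L^2}$. Hence $\int_{|x|<\eps_n^2}|u_n|=\int_{|y|<\eps_n}|w_n|\to0$, and
\[
\liminf_n\ener_{\eps_n}(u_n)\geq4\liminf_n\int_{|x|\geq\eps_n^2}|u_n|\geq4>\mass(\delta_0).
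\]

\subsection{Locally bounded Lagrangians}

\begin{proposition}\label{prop:truncation}
If $f$ satisfies \hyp1--\hyp3 and \hyp5, and $f(x,\cdot,\cdot)$ is locally bounded for every $x$, then \hypT{} holds.
\end{proposition}

\begin{proof}
Fix $x$ and omit it from the notation. By Lemma~\ref{lem:concave} and reflection, it suffices to approximate in $L^1$ a non-negative profile $v$ with $\ener(v)<+\infty$ by compactly supported non-negative profiles of energy at most $\ener(v)+o(1)$.

\smallskip
\noindent\emph{Step 1: reduction to bounded $v$.}
Let $b(t)$ be the subgradient of least norm of $f(t,\cdot)$ at $0$. It is a locally bounded Borel function of $t$. For $0<s<s'$, let $\Psi(t)\coloneqq\int_0^tb\,\mathbf 1_{(s,s')}$. Since $\nabla v\in L^p$ by \hyp5 and $|\{v>s\}|<+\infty$, we have $\Psi(v)\in W^{1,1}(\R^N;\R^N)$, and so
\[
\int_{\{s<v<s'\}}b(v)\cdot\nabla v=\int_{\R^N}\operatorname{div}\Psi(v)=0.
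\]
Integrate $f(v,\nabla v)\geq f(v,0)+b(v)\cdot\nabla v$ over $\{s<v<s'\}$, and let $s\to0$ and $s'\to\infty$. This shows that $f(v,0)$ is integrable. Now choose $t_j>j$ with $f(t_j,0)\leq1+\inf_{t>j}f(t,0)$. Then $v\wedge t_j\to v$ in $L^1$, and
\[
\ener(v\wedge t_j)-\ener(v)\leq f(t_j,0)\,|\{v>t_j\}|\leq\int_{\{v>j\}}(1+f(v,0))\longrightarrow0.
\]

\smallskip
\noindent\emph{Step 2: cutting by a cone.}
Let $v$ be bounded, and let $M$ bound $f$ on $[0,\|v\|_{L^\infty}]\times\overline{B_1}$. The compactly supported profiles $w_R(y)\coloneqq v(y)\wedge(R-|y|)_+$ tend to $v$ in $L^1$ as $R\to\infty$. By (F1) and \hyp3,
\[
\ener(w_R)\leq\ener(v)+M\omega(R),\qquad\text{where }\omega(R)\coloneqq|\{y:0<R-|y|<v(y)\}|.
\]
By Fubini's theorem, $\int_0^\infty\omega(R)\dd R=\int v<+\infty$. Hence $\omega(R_j)\to0$ along some sequence $R_j\to\infty$.
\end{proof}

\begin{thebibliography}{BDS96}

\bibitem[AFP00]{AFP}
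L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[BB90]{BB}
G.~Bouchitt\'e and G.~Buttazzo, \emph{New lower semicontinuity results for nonconvex functionals defined on measures}, Nonlinear Anal. \textbf{15} (1990), 679--692.

\bibitem[BDS96]{BDS}
G.~Bouchitt\'e, C.~Dubs and P.~Seppecher, \emph{Transitions de phases avec un potentiel d\'eg\'en\'er\'e \`a l'infini, application \`a l'\'equilibre de petites gouttes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 1103--1108.

\bibitem[FM92]{FM}
I.~Fonseca and S.~M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. \textbf{23} (1992), 1081--1098.

\bibitem[Hei01]{Heinonen}
J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[Iof77]{Ioffe}
A.~D. Ioffe, \emph{On lower semicontinuity of integral functionals. I}, SIAM J. Control Optim. \textbf{15} (1977), 521--538.

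\bibitem[Lie83]{Lieb}
E.~H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem[Lio84]{Lions}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem[Mar14]{Maris}
M.~Mari\c{s}, \emph{Profile decomposition for sequences of Borel measures}, preprint, 2014.

\bibitem[MP24]{MP}
A.~Monteil and P.~Pegon, \emph{Mass concentration in rescaled first order integral functionals}, J. \'Ec. polytech. Math. \textbf{11} (2024), 431--472. Statements and numbering are quoted from arXiv:2203.01250.

\bibitem[Nam22]{Nam}
P.~T. Nam, \emph{A proof of the Lieb--Thirring inequality via the Besicovitch covering lemma}, arXiv:2206.15368, 2022.

\bibitem[OS11]{OS}
\'E.~Oudet and F.~Santambrogio, \emph{A Modica--Mortola approximation for branched transport and applications}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 115--142.

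\bibitem[RV73]{RV}
A.~W. Roberts and D.~E. Varberg, \emph{Convex Functions}, Academic Press, 1973.

\bibitem[Wir19]{Wirth}
B.~Wirth, \emph{Phase field models for two-dimensional branched transportation problems}, Calc. Var. Partial Differential Equations \textbf{58} (2019), article 164.

\end{thebibliography}

\end{document}
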